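# Uniqueness of roots up to conjugacy in mapping class groups: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact oriented surface with marked points and negative Euler characteristic, we determine the exponents $m$ for which $m$-th roots in the mapping class group are unique up to conjugacy. In genus $\rho\ge3$, this holds if and only if every prime factor of $m$ exceeds $2\rho+1$. We also determine which closed marked surfaces of genus at least two carry pseudo-Anosov classes $f,g$ with $f^m=g^m$ such that no conjugate of $f$ commutes with $g$. These results answer Questions 2 and 3 of Bonatti and Paris.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $\rho$ with $b$ boundary components. Let $P$ be a set of $n$ interior points, called punctures. We assume $2\rho-2+b+n>0$. The mapping class group $\mathcal M=\mathcal M(\Sigma,P)$ fixes the boundary pointwise and may permute $P$.

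A group has **property $U_m$** if $f^m=g^m$ implies that $f$ and $g$ are conjugate.

### Previous results

* González-Meneses [GM] proved that braid groups have $U_m$ for all $m$.
* Bonatti and Paris [BP] proved $U_m$ for all $m$ when $\rho\le1$, $b\ge1$ and $n=0$. They showed that $U_2$ fails when $\rho\ge2$ and $b\ge1$. Their Questions 1 and 2 ask about punctured surfaces with boundary in genus $0$ and $1$.
* Lee and Lee [LL] proved $U_m$ for all $m$ in the group of braids whose permutation fixes a given set of strands pointwise. For $\rho=0$ and $b\ge1$, the group $\mathcal M$ is the product of such a group with $\mathbb Z^{b-1}$, so this settles Question 1.
* Roots of Dehn twists, multitwists and pseudo-periodic classes on closed surfaces are described in [MR, Mo, RV, KR].

To my knowledge, the exponents for which $U_m$ holds had not been determined in genus at least two, for punctured surfaces of genus one, or for punctured spheres.

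### New results

**Theorem A.** *The group $\mathcal M(\Sigma,P)$ has property $U_m$ if and only if $m$ has no prime factor in the following set $\Pi$.*

| Surface | $\Pi$ |
|---|---|
| $b\ge1$, $\rho=0$ | $\emptyset$ |
| $b\ge1$, $\rho=1$, $n\le1$ | $\emptyset$ |
| $b\ge1$, $\rho=1$, $n\ge2$ | $\{2\}$ |
| $b\ge1$, $\rho=2$, $n=0$ | $\{2,5\}$ |
| $b=0$, $\rho=0$ | primes dividing $n(n-1)(n-2)$ |
| $b=0$, $\rho=1$ | primes dividing $6n$ |
| all other cases | primes $p\le2\rho+1$ |

Thus Question 2 of [BP] has a positive answer for one puncture. For two or more punctures, uniqueness holds exactly for odd $m$. The main content of Theorem A is the uniqueness statement. The counterexamples are torsion elements and roots of Dehn twists of a familiar kind.

Call pseudo-Anosov classes $f,g$ an **exotic pair** if $f^m=g^m$ for some $m\ge1$ and no conjugate of $f$ commutes with $g$. Such classes are in particular not conjugate. Bonatti and Paris constructed exotic pairs on closed unpunctured surfaces and observed that there are none when $n=1$. Their Question 3 asks for a necessary and sufficient condition.

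**Theorem B.** *Let $\Sigma$ be closed of genus $\rho\ge2$. Then $\mathcal M(\Sigma,P)$ contains an exotic pair if and only if neither of the following holds:*

1. *$n=1$;*
2. *$\rho=3$, and either $n=7$ or $n\equiv1,13,19,25,37\pmod{42}$.*

As in [GM, BP, LL], we cut along the canonical reduction system. We encode the gluing by twist coefficients, following Nielsen and Matsumoto–Montesinos [MM]. We then find a core of the decomposition on which two roots induce the same permutation, and propagate equality of rotation numbers through it. The constructions for Theorem B extend the covering and prong-counting method of [BP, §§2.5 and 5].

## 2. Homeomorphisms of marked surfaces

All homeomorphisms preserve orientation. A *marked surface* is a closed connected oriented surface with a finite marked set whose complement has negative Euler characteristic. Homeomorphisms and isotopies preserve this set.

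A homeomorphism is *standard* if it has finite order or is pseudo-Anosov. If a standard $F$ fixes $x$, it has a rotation number $\operatorname{rot}(F,x)\in\mathbb Q/\mathbb Z$. In the finite-order case this is the rotation angle divided by $2\pi$. In the pseudo-Anosov case it is $j/k$, where $F$ advances the $k$ stable prongs at $x$ by $j$ steps. A regular point has two prongs.

We use the following classical facts.

**(F1)** Isotopic standard homeomorphisms are conjugate by a homeomorphism isotopic to the identity. For pseudo-Anosov maps see [FLP, Exposé 12] or [BP, Theorem 2.13]. For finite-order maps, apply uniqueness of the Teichmüller map to invariant complex structures.

**(F2)** (Nielsen [N].) Let $F,G$ have the same finite order on a closed connected surface. The *valency* of an $F$-orbit of length $l$ through $x$ is $(l,\operatorname{rot}(F^l,x))$. Take a finite set of $F$-orbits and a finite set of $G$-orbits, each containing all non-free orbits. Every valency-preserving bijection between these sets is induced by a homeomorphism conjugating $F$ to $G$.

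**(F3)** The following hold for finite group actions; see [FM, Chapter 7] and [Br].

* A finite group fixing a point is cyclic and acts faithfully by rotations there.
* A nontrivial finite-order map of the sphere has two fixed points, with opposite rotation numbers. Its other orbits are free.
* A finite-order map of the torus with a non-free orbit is conjugate to a map $z\mapsto\zeta z$ of a complex torus, where $\zeta$ has order $2,3,4$ or $6$.
* Suppose a map of prime order $p$ acts in genus $\gamma\ge2$, or acts with a fixed point in genus $\gamma=1$. Then $p\le2\gamma+1$, by Riemann–Hurwitz.
* A generating tuple of a finite group with product $1$ defines an action with quotient a sphere, and all such actions arise this way. The entries are the *local monodromies*. For $\mathbb Z/d$, a fixed point with monodromy $a$ has rotation number $a'/d$, where $aa'\equiv1\pmod d$.

**(F4)** ([BP, §2.3].) Let $F$ be pseudo-Anosov, and let $N(F)$ be the group of homeomorphisms preserving each of its two foliations. It contains the centralizer of $F$. The logarithm of the stretch factor is a homomorphism $\ell:N(F)\to\mathbb R$ with infinite cyclic image and finite kernel $L(F)$. Elements outside $L(F)$ are pseudo-Anosov. A nontrivial element of $L(F)$ fixes no prong at any point.

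Consequently, $(\ell,\operatorname{rot})$ embeds each point stabilizer of $N(F)$ in $\mathbb R\times\mathbb Q/\mathbb Z$. If $G$ is standard and $G^m=F^m$, then $G\in N(F)$ and $F^{-1}G\in L(F)$.

The next lemma is immediate from (F3) and (F4).

**Lemma 1.** *Let $F,G$ be standard, with $F^m=G^m$. Suppose that both fix $x$ and have the same rotation number there. Then either $F=G$, or $F$ and $G$ have the same finite order $d\ge2$.* ∎

**Lemma 2.** *Let $F,G$ have the same finite order $d\ge2$ on a marked surface $Y$. Suppose the marked points are coloured, and both maps preserve each colour class. Suppose one colour class is a single orbit of both maps, of length $l$, and contains a point $x$ with $\operatorname{rot}(F^l,x)=\operatorname{rot}(G^l,x)$. Assume that either*

(a) *$Y$ is a sphere and $l=1$, or*

(b) *$Y$ is a torus, $3\mid d$ and $3\nmid l$.*

*Then a colour-preserving homeomorphism conjugates $F$ to $G$.*

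*Proof.* By (F3), the non-free orbits other than that of $x$ have the following lengths.

| Case | Remaining lengths |
|---|---|
| sphere | $1$ |
| torus, $d=3$, $l=1$ | $1,1$ |
| torus, $d=6$, $l=1$ | $2,3$ |
| torus, $d=6$, $l=2$ | $1,3$ |

The valency of each of these orbits is determined by its length and the rotation number at $x$. On the torus this is because $d$ and $\zeta^l$ determine $\zeta$.

In each row the lengths sum to less than $d$. So, in any other colour class, the number of points on non-free orbits is the remainder of the size of the class modulo $d$. By the table, this number determines the lengths of those orbits. It also determines the number of free orbits in the class.

Hence $F$ and $G$ have the same valencies in each colour, and therefore also on the unmarked non-free orbits. Apply (F2). ∎

## 3. Reduction to nodal surfaces

A *nodal surface* $X$ is a finite disjoint union of marked surfaces, its *components*. Its marked points are of three kinds: *punctures*, *boundary points* and *node points*. The node points are matched in pairs $\{x,\bar x\}$. The dual graph $\Gamma$ has the components as vertices and the node points as half-edges. We require it to be connected.

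An *automorphism* of $X$ is a homeomorphism that preserves the three kinds and the pairing, and fixes every boundary point. It is *standard* if its first return map to every component is standard.

We often use the following construction. Suppose a component $Y$ has period $k$ under $F$, a component $Y'$ has period $k$ under $G$, and $\Psi:Y\to Y'$ conjugates $F^k$ to $G^k$. Then the maps $G^i\Psi F^{-i}$ on $F^iY$ conjugate $F$ to $G$ along the whole orbit. We call this *spreading* $\Psi$. It shows in particular that (F1) holds for standard automorphisms of $X$.

Let $\Delta$ be a possibly empty system of disjoint, pairwise non-isotopic essential curves in $(\Sigma,P)$. Cut along $\Delta$ and collapse each boundary circle to a point. The result is a nodal surface $X$. Its set $B$ of boundary points corresponds to the components of $\partial\Sigma$. Cutting and capping give an exact sequence [FM, §3.6]
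$$1\longrightarrow\Lambda\longrightarrow\operatorname{Stab}_{\mathcal M}(\Delta)\longrightarrow\pi_0\operatorname{Aut}(X)\longrightarrow1 .$$
Here $\Lambda=\mathbb Z^{\Delta\sqcup B}$ is the free abelian group on the Dehn twists about $\Delta$ and $\partial\Sigma$. Conjugation permutes this basis.

### Twist coefficients

For a punctured surface with one boundary component and boundary twist $T$, let $\tau$ be the fractional Dehn twist coefficient [HKM, §3; IK, §4]. It is rational, invariant under conjugation, and satisfies
$$\tau(u^k)=k\tau(u),\qquad \tau(Tu)=\tau(u)+1.$$
Suppose that, after collapsing the boundary to a point $x$, the class $u$ has a standard representative $U$. Then $\tau(u)\equiv\operatorname{rot}(U,x)\pmod1$. We choose the handedness of twists to give this sign.

Let $u\in\operatorname{Stab}(\Delta)$ fix a node point or boundary point $x$. Choose a representative that preserves $\Delta$ and fixes pointwise the curve $e$ corresponding to $x$. In the piece adjacent to $e$ on the side $x$, collapse all other boundary circles to punctures. We obtain a class $u_x$ on a surface with one boundary component. Set
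$$c_u(e)=\begin{cases}\tau(u_x)&\text{if }e\subset\partial\Sigma,\\ \tau(u_x)+\tau(u_{\bar x})&\text{if }e\in\Delta.\end{cases}$$
For $e\in\Delta$, a change of representative replaces $(u_x,u_{\bar x})$ by $(T^ju_x,T^{-j}u_{\bar x})$, by [BP, Lemma 2.22]. So $c_u(e)$ is well defined. For general $u$, put $c_u=c_{u^k}/k$, where $u^k$ fixes all marked points of $X$.

The properties of $\tau$ give
$$c_{u^k}=kc_u,\qquad c_{vuv^{-1}}(ve)=c_u(e).\tag{1}$$
If $u$ fixes all marked points, they also give
$$c_{\lambda u}=\lambda+c_u\qquad(\lambda\in\Lambda).\tag{2}$$

### Root pairs

**Definition.** A *root pair* $(X,F,G,c)$ consists of standard automorphisms $F,G$ of a nodal surface $X$, with $F^m=G^m$ for some $m\ge1$, and rational weights $c(x)=c(\bar x)$ on the node points, invariant under $F$ and $G$. We require:

* **(R1)** $\operatorname{rot}(F,x)=\operatorname{rot}(G,x)$ at every boundary point $x$.
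* **(R2)** If $U\in\{F,G\}$ and $U^k$ fixes a node point $x$, then
$$\operatorname{rot}(U^k,x)+\operatorname{rot}(U^k,\bar x)\equiv kc(x)\pmod1.$$

A *solution* is an automorphism of $X$ that preserves $c$ and conjugates $F$ to $G$.

**Proposition 3.** *Elements $f,g\in\mathcal M$ with $f^m=g^m$ give a root pair with $F^m=G^m$. If this pair has a solution, then $f$ and $g$ are conjugate.*

*Proof.* The classes $f,g$ have the same canonical reduction system $\Delta$, and their images in $\pi_0\operatorname{Aut}(X)$ have standard representatives $F,G$ [BLM]. By (F1), we may conjugate $G$ by a map isotopic to the identity so that $F^m=G^m$. By (1), we have $c_f=c_g$, and this function $c$ is invariant under both maps. Conditions (R1) and (R2) follow from $\tau\equiv\operatorname{rot}$.

Lift a solution to $\operatorname{Stab}(\Delta)$ and conjugate $f$ by this lift. We then have $g=\lambda f$ with $\lambda\in\Lambda$, and still $c_f=c_g$. Choose $k\ge1$ so that $f^k$ fixes all marked points. Then
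$$g^k=(\lambda+f_*\lambda+\dots+f_*^{k-1}\lambda)\,f^k .$$
By (1) and (2), the sum in parentheses is zero. So the coordinates of $\lambda$ sum to zero over each $f$-orbit in $\Delta\sqcup B$. Hence $\lambda=\mu-f_*\mu$ for some $\mu\in\Lambda$, and $g=\mu f\mu^{-1}$. ∎

## 4. Extending a conjugacy over trees of spheres

Fix a root pair and put $H=F^m=G^m$. A node point $x$ is the *base of a branch* if its edge separates $\Gamma$ and the part $T_x$ containing $\bar x$ is a tree of spheres without boundary points.

A *core* consists of a nonempty union $C$ of components and a set $I$ of marked points of $C$, both invariant under $F$ and $G$. Points of $I$ are *inner*, and the other marked points of $C$ are *outer*. We require that every outer point is a puncture or the base of a branch, and that $X$ is the disjoint union of $C$ and these branches.

Two outer points $x,y$ have the same *type* in either of the following cases:

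* both are punctures;
* both are node points, $c(x)=c(y)$, and there is an isomorphism $\Theta:T_x\to T_y$ that commutes with a positive power of $H$ preserving both branches.

Here an isomorphism is a homeomorphism that sends $\bar x$ to $\bar y$ and preserves punctures, pairings and weights. Having the same type is an equivalence relation. Both $F$ and $G$ preserve each type, because they preserve $c$ and commute with $H$.

**Lemma 4.** *Suppose that a homeomorphism $\Phi:C\to C$ conjugates $F$ to $G$, fixes $I$ pointwise and preserves types. Then $\Phi$ extends to a solution.*

*Proof.* We use induction on the number of components outside $C$, over all root pairs and all exponents. If there are none, there is nothing to prove.

Let $x$ be an outer node point of $F$-period $k$. Then $y=\Phi(x)$ has $G$-period $k$, and $\operatorname{rot}(F^k,x)=\operatorname{rot}(G^k,y)$. Since $c(x)=c(y)$, condition (R2) gives
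$$\operatorname{rot}(F^k,\bar x)=\operatorname{rot}(G^k,\bar y).$$
Choose $\Theta:T_x\to T_y$ commuting with $H^j$, as in the definition of type. On $T_x$ put $F'=F^k$ and $G'=\Theta^{-1}G^k\Theta$. Both have $mj$-th power $H^{kj}$. Regarding $\bar x$ as a boundary point, we obtain a root pair $(T_x,F',G',kc)$.

As its core take the sphere containing $\bar x$, with $\bar x$ the only inner point. Give $\bar x$ its own colour, and colour the outer points by their types in this new pair. Lemmas 1 and 2(a) give a colour-preserving conjugacy on this sphere. By induction it extends to a solution $\Psi$ on $T_x$.

The isomorphism $\Theta\Psi:T_x\to T_y$ conjugates $F^k$ to $G^k$. Spread it over the branches $F^iT_x$. Doing this for each $F$-orbit of outer node points extends $\Phi$ to a solution. ∎

## 5. Proof of Theorem A: uniqueness

Property $U_{mm'}$ is equivalent to the conjunction of $U_m$ and $U_{m'}$. It clearly implies both. Conversely, if $f^{mm'}=g^{mm'}$, then $U_{m'}$ lets us conjugate $g$ so that $f^m=g^m$, and $U_m$ applies. It therefore suffices to treat prime exponents.

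Let $p\notin\Pi$ be prime, and let $f^p=g^p$. One of the following holds.

* **(I)** $p>2\rho+1$. If $b=0$ and $\rho=1$, then also $p\nmid n$. If $b=0$ and $\rho=0$, then also $n\not\equiv0,1,2\pmod p$.
* **(II)** $b\ge1$ and $(p,\rho)=(3,1)$.
* **(III)** $b\ge1$, and either $(p,\rho)=(2,1)$ with $n\le1$, or $(p,\rho,n)=(3,2,0)$.

In (I) and (II) we have $\rho<p-1$. In (III) we have $\rho=p-1$.

### Step 1. Choosing the core

We first choose an invariant set $Q\subset P$ on which $\langle f,g\rangle$ acts through a group of order prime to $p$.

Suppose $b=0$ and $\rho\le1$. Let $W$ be the image of $\langle f,g\rangle$ in $\operatorname{Sym}(P)$, and let $z$ be the image of the central element $f^p$. In $W/\langle z\rangle$, the images of $f$ and $g$ have order dividing $p$. By Sylow's theorem, we can conjugate $g$ by an element of $\langle f,g\rangle$ so that these images generate a $p$-group. This does not change $g^p$.

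The new group $W$ is a central extension of a $p$-group, so it is nilpotent and its Sylow $p$-subgroup is normal. Let $Q$ be the fixed set of that subgroup. Then $|Q|\equiv n\pmod p$. Hence $|Q|\ge1$ if $\rho=1$, and $|Q|\ge3$ if $\rho=0$.

In (III), put $Q=P$. In all remaining cases, put $Q=\emptyset$. Thus
$$b=0\quad\Longrightarrow\quad2\rho-2+|Q|>0.\tag{3}$$

Now take the root pair $(X,F,G,c)$ given by Proposition 3, and put $A=\langle F,G\rangle$. We must find a solution.

Call a component *essential* if it has positive genus or meets $B\cup Q$. Let $\Gamma_C$ be the smallest connected subgraph of $\Gamma$ containing all essential vertices and all cycles. Let $C$ be the union of its vertices, and let $I$ consist of $B$, $Q$ and the half-edges of $\Gamma_C$. This is a core, and every leaf of $\Gamma_C$ is essential.

In (III) we have $C=X$, and all marked points are inner. Indeed, a branch outside $C$ would contain punctures not in $Q$.

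### Step 2. The action on inner points

**Claim.** *If some element of $A$ acts on $I$ with order $p$, then we are in (III), the graph $\Gamma$ has first Betti number $\rho$, and all components are spheres.*

Let $\sigma$ be the induced automorphism of $\Gamma_C$. The given element fixes $B\cup Q$ pointwise, so $\sigma$ has order $p$. There are fewer than $p$ components of positive genus, so $\sigma$ fixes every essential vertex.

Let $\beta$ be the first Betti number of $\Gamma_C$, which is also that of $\Gamma$. Suppose $\beta<p-1$. Then $\sigma$ acts trivially on $H_1(\Gamma_C;\mathbb Q)$. Subdivide the edges so that the fixed set $D$ is a subgraph. The Lefschetz formula gives
$$\chi(D)=1-\beta=\chi(\Gamma_C).$$
The set $D$ is nonempty: either there is an essential vertex, or $\beta=\rho\ge2$ by (3).

Every vertex outside $D$ has valence at least two, and some edge outside $D$ meets $D$. So there are more edges than vertices outside $D$. This gives $\chi(\Gamma_C)<\chi(D)$, a contradiction.

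Hence $\beta\ge p-1\ge\rho$. The claim follows because $\rho$ is the sum of $\beta$ and the genera of the components.

We treat the situation of the claim in Step 5. **In Steps 3 and 4 we assume that $A$ acts on $I$ through a group of order prime to $p$.** In such a group the $p$-th power map is injective. So $F$ and $G$ agree on $I$, and their orbits there have lengths prime to $p$. They also induce the same permutation of the components of $C$.

### Step 3. Propagating rotation numbers

Call a marked point $x$ *balanced* if it has the same period $j$ under $F$ and $G$, and $\operatorname{rot}(F^j,x)=\operatorname{rot}(G^j,x)$. Boundary points are balanced by (R1). By (R2), a node point $x$ is balanced if and only if $\bar x$ is.

For a component $Y$ of $C$, let $F_Y,G_Y$ be the first return maps. They satisfy $F_Y^p=G_Y^p$. Therefore
$$F_Y^l=G_Y^l\ \text{ with }p\nmid l\quad\Longrightarrow\quad F_Y=G_Y.\tag{4}$$
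Call $Y$ *good* if some homeomorphism of $Y$ conjugates $F_Y$ to $G_Y$, fixes the inner points and preserves types. All inner points of a good component are balanced.

**Claim.** *A component with a balanced inner point is good.*

Let $x\in Y$ be such a point, and let $l$ be its period under $F_Y$. Then $p\nmid l$. Apply Lemma 1 to $F_Y^l$ and $G_Y^l$. If they are equal, we are done by (4). Otherwise they have the same finite order $d'$, and then $F_Y$ and $G_Y$ both have order $d=ld'$. If $p\nmid d$, we are again done by (4).

So assume $p\mid d$. Then all inner orbits are non-free, and $F_Y^{d/p}$ fixes every inner point of $Y$. Give each inner orbit its own colour, and colour the outer points by type.

*Suppose $Y$ is a sphere.* All inner points are fixed, and Lemma 2(a) shows that $Y$ is good.

*Suppose $Y$ is a torus and $p=3$.* Lemma 2(b) gives a colour-preserving conjugacy. All inner orbits are fixed points, except possibly one orbit of length two. If the conjugacy exchanges these two points, compose it with $F_Y$. So $Y$ is good.

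*The remaining cases.* Here $Y$ has genus $\gamma\ge1$, and $p\le2\gamma+1$ by (F3). So we are in (III), and $\gamma=\rho$. The graph $\Gamma$ is a tree whose other vertices are spheres. Each leaf other than $Y$ meets $B\cup P$, which $A$ fixes pointwise. It follows that $A$ fixes all marked points of $X$.

We check that all marked points of $Y$ are balanced, and that $F_Y$ and $G_Y$ have the same valencies. Then $Y$ is good by (F2).

* Let $p=2$ and $\rho=1$. Both maps have the form $z\mapsto\zeta z$, with the same $\zeta$ because $x$ is balanced. Both assertions follow.
* Let $p=3$ and $\rho=2$. Since $n=0$, each tree of spheres attached to $Y$ contains a boundary point. Applying the sphere case along the path from that point shows that the attaching point on $Y$ is balanced. So all marked points of $Y$ are balanced.

  The possible orders in genus two divisible by $3$ are $3$ and $6$ [Br]. By Riemann–Hurwitz, an action of order $3$ has quotient a sphere and monodromies $(1,1,2,2)$. An action of order $6$ with a fixed point has quotient a sphere and monodromies $(1,1,4)$ or $(5,5,2)$. The rotation number at $x$ distinguishes these last two. So the valencies agree.

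This proves the claim.

### Step 4. Finding one good component

If $b\ge1$, a component containing a boundary point is good by Step 3.

Suppose $b=0$, so that we are in (I). Write $\gamma_Y$ for the genus of $Y$. By (3),
$$\sum_{Y\subset C}\bigl(2\gamma_Y-2+|I\cap Y|\bigr)=2\rho-2+|Q|>0.$$
Choose $Y$ whose summand is positive. It is a sphere with at least three inner points, a torus with an inner point, or a surface of genus at least two. Since $p>2\rho+1$, fact (F3) shows that
$$\text{no homeomorphism of }Y\text{ of order }p\text{ fixes }I\cap Y\text{ pointwise.}\tag{5}$$

Suppose $F_Y$ and $G_Y$ have finite order. Their orbits on $I\cap Y$ have lengths prime to $p$, so by (5) their orders are prime to $p$. Hence $F_Y=G_Y$ by (4).

Suppose they are pseudo-Anosov. Put $E=\langle F_Y,G_Y\rangle$, and let $K$ be the normal closure of $F_Y^{-1}G_Y$ in $E$. By (F4), $K$ is finite and $E=K\rtimes\langle F_Y\rangle$. The group $K$ fixes $I\cap Y$ pointwise, so $p\nmid|K|$ by (5).

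The central quotient $E/\langle F_Y^p\rangle$ has order $p|K|$. The images of $\langle F_Y\rangle$ and $\langle G_Y\rangle$ are Sylow $p$-subgroups of it. So some $u\in K$ satisfies $uF_Yu^{-1}=G_Y^{\pm1}$. The sign is positive because $\ell(F_Y)=\ell(G_Y)\ne0$. The map $u$ fixes the inner points and preserves types, so $Y$ is good.

In every case there is a good component. By Step 3 and the connectedness of $\Gamma_C$, all components of $C$ are good. Choose a conjugacy on one component in each orbit and spread it. Since $F=G$ on $I$, the resulting map fixes $I$ pointwise. It also preserves types, so Lemma 4 gives a solution.

### Step 5. The exceptional graphs

It remains to treat the situation of the claim in Step 2. We are in (III), all components are spheres, and some element of $A$ acts on $\Gamma$ with order $p$.

Let $\Gamma_0$ be obtained from $\Gamma$ by repeatedly deleting leaves. Every leaf of $\Gamma$ meets $B\cup P$, so $A$ fixes it and its path to $\Gamma_0$. Thus $A$ fixes every marked point that is not a half-edge of $\Gamma_0$. Every sphere has at least three marked points, so $A$ fixes each vertex of valence two in $\Gamma_0$.

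If $p=2$, then $\Gamma_0$ is a cycle with a nontrivial automorphism fixing all vertices. Its length is therefore one or two.

If $p=3$, then $\Gamma_0$ is a subdivided figure eight, dumbbell or theta graph. Only the theta graph has an automorphism of order three. This permutes the three arcs, so they contain no vertices of valence two.

Hence $\Gamma_0$ consists of two vertices joined by $p$ edges, or $p=2$ and $\Gamma_0$ is a single loop. For a vertex $Y$ of $\Gamma_0$, let $O_Y$ be its set of $p$ half-edges in $\Gamma_0$.

On a sphere outside $\Gamma_0$, both $F$ and $G$ fix at least three marked points. If they have finite order there, both are the identity. Otherwise $F^{-1}G$ has finite order there by (F4), and is the identity. So $F=G$ outside $\Gamma_0$.

Since $b\ge1$, some vertex of $\Gamma_0$ has a boundary point or a node point leading out of $\Gamma_0$. Such a point is fixed by $A$ and is balanced. In particular, $A$ fixes each vertex of $\Gamma_0$.

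We now construct, for each vertex $Y$ of $\Gamma_0$, a conjugacy $\Phi_Y$ from $F|_Y$ to $G|_Y$ that fixes the marked points outside $O_Y$. We arrange that one of the following holds:

* **(i)** $\Phi_Y$ also fixes $O_Y$ pointwise, so that $F=G$ on $O_Y$;
* **(ii)** $F$ and $G$ both act on $O_Y$ as $p$-cycles.

Suppose first that $Y$ has a balanced point outside $O_Y$. By Lemma 1 and (4), either $F=G$ on $Y$, which gives (i), or both are rotations of the same order $d$ divisible by $p$. In the latter case each map fixes at most one point of $O_Y$. So $d=p$, and $O_Y$ is a free orbit of each map. Lemma 2(a) gives $\Phi_Y$, and (ii) holds.

Suppose instead that $Y$ has no such point. Its marked points outside $O_Y$ are then punctures. By the bounds on $n$ in (III), $Y$ has exactly three marked points. The other vertex of $\Gamma_0$ was treated in the previous paragraph, so $F$ and $G$ either agree on $O_Y$ or are both $p$-cycles.

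If they agree, as they must when $p=2$, then $F|_Y$ and $G|_Y$ are isotopic, and (F1) gives (i). Otherwise both are rotations of order three with free orbit $O_Y$. Then (F2) gives $\Phi_Y$, and (ii) holds.

We must finally respect the pairing of node points. This is automatic for a loop, and also when (i) holds at both vertices. Otherwise $F$ permutes the $p$ edges cyclically. The two maps $\Phi_Y$ induce permutations of these edges that both conjugate $F$ to $G$, so they differ by a power of $F$. Composing one of them with a power of $F$ makes them agree. In this case $c$ is constant on the $p$ edges.

Extending by the identity outside $\Gamma_0$ gives a solution. By Proposition 3, this proves $U_p$ for all $p\notin\Pi$. ∎

## 6. Proof of Theorem A: failure for $p\in\Pi$

Each row below describes two homeomorphisms $F,G$ of order $p$ on a closed surface $Y$ of genus $\gamma$. Tuples list local monodromies over the sphere.

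| $p$ | $\gamma$ | Punctures | $F$ | $G$ |
|---|---|---|---|---|
| $\ge5$ | $(p-1)/2$ | $0$ | $(1,1,-2)$ | $(1,2,-3)$ |
| $3$ | $3$ | $0$ | $(1,1,1,1,2)$ | $(1,2,2,2,2)$ |
| $3$ | $2$ | $1$ | $(1,1,2,2)$, puncture at the second point | $(1,1,2,2)$, puncture at the third point |
| $2$ | $2$ | $0$ | six fixed points | two fixed points |
| $2$ | $1$ | $2$ | elliptic involution fixing both punctures | elliptic involution exchanging them |

The fourth row is the example of [BP, Proposition 4.2]. In every row, each map has a fixed point with rotation number $1/p$ that is not a puncture. Identify the two surfaces so that these points coincide, at $r$ say, and the puncture sets coincide. The fixed-point data show that no homeomorphism preserving the punctures conjugates $F$ to $G$.

Replace $r$ by a boundary circle and undo the rotation in a collar. This gives two mapping classes whose $p$-th power is the boundary twist. Suppose $\rho\ge\gamma$ and $n$ is at least the listed number of punctures. Embed this surface in $\Sigma$, with boundary curve $e$, and extend by the identity. We obtain $f,g\in\mathcal M$ with $f^p=g^p=T_e$.

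If $e$ bounds a disc with at most one puncture, then $f^p=1$. But $f$ acts nontrivially on $H_1(\Sigma)$, so $f\neq1$ and $U_p$ fails.

Otherwise $Y$ is a component of the nodal surface of the common canonical reduction system of $f$ and $g$. It is the only component on which they act nontrivially. By (F1), a conjugacy from $f$ to $g$ would give a puncture-preserving conjugacy from $F$ to $G$. So again $U_p$ fails.

This covers all $p\in\Pi$ when $b\ge1$. In the remaining cases $b=0$, and $(\Sigma,P)$ has a homeomorphism of order $p$:

* for $\rho=0$ and $n\equiv0,1,2\pmod p$, a rotation;
* for $\rho=1$ and $p\mid n$, a translation;
* for $\rho=1$ and $p\in\{2,3\}$, a map with four or three fixed points, respectively;
* for $(p,\rho,n)=(3,2,0)$, the map with monodromies $(1,1,2,2)$.

In each case we take $P$ to be a union of free orbits and fixed points. The mapping class is nontrivial by (F1), so $U_p$ fails. This completes the proof of Theorem A. ∎

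## 7. Proof of Theorem B

### Non-existence

Let $f,g$ be an exotic pair. By (F1), choose pseudo-Anosov representatives with $F^m=G^m$. Put $E=\langle F,G\rangle$ and $K=E\cap L(F)$. Then $K$ is finite, $E=K\rtimes\langle F\rangle$, and $G\in KF$.

The group $E$ is not abelian. So $K$ is not central in $E$, and by (F4) $E$ fixes no point of $\Sigma$. In particular, $n\ne1$.

Now suppose $\rho=3$ and $n\equiv1\pmod6$. We must show that $n\equiv7$ or $31\pmod{42}$, and that $n\ne7$.

In genus three the possible prime orders are $2,3,7$. A map of order $3$ has two or five fixed points. A map of order $7$ has three fixed points and quotient a sphere [Br].

A finite group normalizing a subgroup $J$ of order $7$ acts on the sphere $\Sigma/J$ and preserves its three branch points. So its quotient by $J$ embeds in the symmetric group $S_3$ of these points. In particular, a Sylow $7$-subgroup of $K$ has order at most $7$.

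Since $n$ is prime to $6$, each Sylow $2$- or $3$-subgroup of $K$ fixes a puncture and is therefore cyclic. Thus all Sylow subgroups of $K$ are cyclic. By Burnside's theorem on such groups, the Sylow subgroup for the largest prime $q$ dividing $|K|$ is normal in $K$, and hence in $E$.

*Case $q=2$.* The cyclic $2$-group $K$ fixes an odd number of punctures. Each of them determines a generator of $K$, namely the one with rotation number $1/|K|$ there. This assignment is $E$-equivariant. So $E$ has an orbit of odd length on the generators of $K$. Since $\operatorname{Aut}(K)$ is a $2$-group, this orbit has length one. Then $K$ is central, a contradiction.

*Case $q=3$.* The unique subgroup of order $3$ is normal in $E$. It has two or five fixed points, and the number of punctures among them is $1$ modulo $3$. So it has exactly one fixed puncture or exactly one fixed non-puncture. The group $E$ fixes that point, a contradiction.

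*Case $q=7$.* Let $J$ be the normal subgroup of order $7$. Since $E$ fixes no point, it is transitive on the three fixed points of $J$. Their local monodromies in $J$ have product $1$, so they are not all equal. By transitivity they are distinct. The group $E$ permutes them through the abelian group $\operatorname{Aut}(J)$. Hence $E$ acts on the three points through a group of order three, and $|K|$ is $7$ or $21$.

If $K=J$, then $F$ acts nontrivially on $J$. So $u\mapsto uFu^{-1}F^{-1}$ is a bijection of $J$. Then $G\in JF$ is conjugate to $F$, a contradiction.

So $|K|=21$. The group $K/J$ rotates $\Sigma/J$, permuting the three branch points and fixing two other points. The non-free $K$-orbits therefore have sizes $3,7,7$. Hence $n\equiv0$ or $3\pmod7$, that is, $n\equiv7$ or $31\pmod{42}$.

If $n=7$, then $P$ is a non-free orbit. The stable foliation descends to the sphere $\Sigma/K$, where it can have one-pronged singularities only at the three branch points. But the Euler–Poincaré formula requires at least four such singularities on a sphere. So $n\ne7$.

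### A criterion for existence

Suppose $F$ is pseudo-Anosov on $(\Sigma,P)$, and $R,S\in L(F)$ satisfy
$$\text{no element of }L(F)\text{ with the same order as }R\text{ commutes with }S.\tag{6}$$
By (F4), we may replace $F$ by a power that is central in $N(F)$. The classes $f=[FR]$ and $g=[FS]$ are pseudo-Anosov, and $f^m=g^m$ whenever $R^m=S^m=1$. We show that they form an exotic pair.

Suppose a conjugate of $f$ commutes with $g$. By [BP, Corollary 2.15], it has a pseudo-Anosov representative commuting with $FS$. By (F1), this representative is $U(FR)U^{-1}$ for some homeomorphism $U$. It lies in $N(F)$, so it has the same unordered pair of foliations as $F$.

Therefore $U$ normalizes $N(F)$, its centre, and its set $L(F)$ of torsion elements. Since $F$ and $UFU^{-1}$ are central in $N(F)$, the element $URU^{-1}\in L(F)$ commutes with $S$. This contradicts (6).

### Constructions

We use the following case of the theorem of Masur and Smillie [MS]. For every $k\ge4$, the sphere with $k$ marked points has a pseudo-Anosov map whose marked points are all one-pronged and whose other $k-4$ singularities are three-pronged. Call such a map *generic*.

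Let a finite group $K$ act on $\Sigma$ with quotient a sphere, and let $P$ be a union of orbits. Let $Z\subset\Sigma/K$ consist of the branch points and the image of $P$. Given a pseudo-Anosov map of $(\Sigma/K,Z)$, some power of it lifts to a pseudo-Anosov map $F$ of $(\Sigma,P)$, with $K\subset L(F)$. Prong numbers are multiplied by ramification indices [BP, Lemmas 2.16 and 2.17].

By (F4), $|L(F)|$ divides the size of any finite $L(F)$-invariant set of prongs. We use this to verify (6) in three families.

**Family 1: $\rho\ne3$ and $n\ne1$, or $\rho=3$ and $n\not\equiv1\pmod3$.** Let $K=S_3$, with $R$ a $3$-cycle and $S$ a transposition. Put
$$(s,t)=\begin{cases}(2,\ \rho/2+1)&\text{if }\rho\text{ is even},\\ (4,\ (\rho-1)/2)&\text{if }\rho\text{ is odd}.\end{cases}$$
Take the tuple consisting of $t$ copies of $R$, then $s-1$ copies of $S$, and finally the transposition that makes the product $1$. The cover has genus $\rho$, since $-12+3s+4t=2\rho-2$.

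There are $s$ orbits of size $3$ and $t$ orbits of size $2$. All other orbits have size $6$. We have $t\ge2$ unless $\rho=3$, when $t=1$. So in each stated case there is an invariant set $P$ of size $n$.

If $|Z|=4$, then $s=t=2$. Use a generic map. Its lift has exactly four three-pronged points, which carry $12$ prongs.

If $|Z|\ge5$, take a generic map with $|Z|-1$ marked points. Periodic points are dense, so a power has a regular fixed point. Mark this point too. Identify the marked set with $Z$ so that the new point is a branch point of order two. The lift has exactly three four-pronged points, which again carry $12$ prongs.

In both cases $|L(F)|$ divides $12$. So $K$ has index at most two in $L(F)$, and the only elements of order three are $R^{\pm1}$. This gives (6).

**Family 2: $\rho=3$ and $n>0$ even.** Let $K$ be dihedral of order $8$, with $R$ of order four and $S$ a reflection. The tuple $(S,S,R,R^{-1})$ gives genus three, with non-free orbits of sizes $4,4,2,2$.

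If $n\equiv2\pmod4$, choose $P$ to contain exactly one orbit of size $2$. If $n\equiv0\pmod4$, choose it to contain exactly one orbit of size $4$. In each case, orbits of the other sizes can be added to reach $n$ points.

Lift a generic map. The points of the chosen orbit are the only punctures with their number of prongs, and they carry $8$ prongs in total. So $L(F)=K$, and (6) holds.

**Family 3: $\rho=3$, $n\equiv7$ or $31\pmod{42}$, and $n\ne7$.** Let $K$ be non-abelian of order $21$, with $R$ of order $7$ and $S$ of order $3$. The tuple $(S,(RS)^{-1},R)$ gives genus three, with non-free orbits of sizes $7,7,3$.

We have $n=7+21j$ or $n=10+21j$ with $j\ge1$. So there is an invariant set $P$ of size $n$, and $|Z|\ge4$. Lift a generic map. The three seven-pronged points carry $21$ prongs. So $L(F)=K$, and (6) holds.

These families cover every $(\rho,n)$ not excluded in Theorem B. ∎
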